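# Left-orderability of cyclic branched covers of genus one alternating knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which cyclic branched covers of alternating knots of genus one have left-orderable fundamental group. The $n$-fold cover does so exactly when the knot has nonzero signature and $n\ge 6$. The previously known sufficient bounds on $n$ tend to infinity with the determinant of the knot. For the knot $5_2$ this completes the answer to a question of Dąbkowski, Przytycki and Togha.

We study the groups of the $n$-fold cyclic branched covers $M_K^{(n)}$ of $S^3$ along alternating knots $K$ of genus one. After stating the theorem and comparing it with earlier work, we give a presentation of these groups. A count of sign changes in it excludes left-orderings for $n\le5$. The Main Lemma (Lemma 6) produces a left-ordering from a suitable partial action on the line, and we construct such partial actions for $n\ge 6$. Some open problems close the paper.

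**Definition 1.** A nontrivial group is *left-orderable* if it carries a strict total order preserved by left multiplication.

**Theorem 2.** *Let $K$ be an alternating knot of genus one and let $n>1$. Then $\pi_1(M_K^{(n)})$ is left-orderable if and only if $K$ has nonzero signature and $n\ge6$. In particular, for the pretzel knot $K=P(2p+1,2q+1,2r+1)$ with $p,q,r\ge0$:*

*(a) $\pi_1(M_K^{(n)})$ is not left-orderable for $n\le5$;*

*(b) $\pi_1(M_K^{(n)})$ is left-orderable for every $n\ge6$.*

Up to mirror image, a genus one alternating knot is either one of these pretzel knots, of signature $\pm2$, or a 2-bridge knot $L_{[2k,2m]}$ with $k,m>0$, of signature $0$ (see [BZ, Lemma 3.1] and [Te]). For the second family no cyclic branched cover has left-orderable group [DPT, Theorem 2(c)]. So it suffices to prove (a) and (b).

When $r=0$ we obtain the 2-bridge knots $L_{[2p+1,1,2q+1]}$ of [DPT, Theorem 2(d)], where (a) is proved for $n\le3$. Gordon and Lidman [GL] added $n=4$, and Ba [Ba] completed $n=5$. When $p,q,r\ge1$, the case $n=2$ is in [DPT], and Teragaito [Te] posed the case $n=3$ as a problem.

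The closest predecessors of (b) use representations in $SL_2(\mathbb R)$. Following Hu [Hu] and Tran [Tr], Khan and Tran [KT] proved left-orderability for
$$n>2\pi\big/\arccos\Big(1-\frac{2}{1+\det K}\Big).$$
This gives $n\ge9$ for $5_2=P(3,1,1)$ and $n\ge17$ for $P(3,3,3)$, and the bound grows like $\pi\sqrt{\det K}$. Theorem 2 replaces it by the optimal constant.

The proof of (a) refines the sign method of [DPT]. The proof of (b) also has antecedents. Zhao [Zh] ordered 3-manifold groups by means of germs at infinity, and Zung [Zu] built actions on the line from dilations. The maps in Lemma 9 are modelled on the holonomy of transverse foliations of Seifert manifolds [EHN].

From now on $K=P(2p+1,2q+1,2r+1)$. Given group elements $a,b$, put
$$d=ba,\qquad U=a^{p+1}d^{r},\qquad W=b^{q}d^{r+1},\qquad X=a^{p}b^{-q-1},\tag{1}$$
$$c=ab,\qquad U'=a^{p}c^{r+1},\qquad W'=b^{q+1}c^{r},\qquad X'=a^{p+1}b^{-q}.\tag{2}$$
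With $\lambda=UWU^{-1}W^{-1}$, direct calculation gives
$$U'=Ub,\qquad W=W'a,\qquad X'=aXb,\qquad U=XW,\qquad U'=X'W',\tag{3}$$
$$\lambda=UX^{-1}W^{-1},\qquad \lambda=U'X'^{-1}W'^{-1},\qquad \lambda=U'b^{q}a^{-p}W^{-1}.\tag{4}$$
The system (1)–(4) is invariant under the *reversal*
$$a\leftrightarrow b,\quad c\leftrightarrow d,\quad p\leftrightarrow q,\quad U\leftrightarrow W',\quad W\leftrightarrow U',\quad X\leftrightarrow X'^{-1},\quad \lambda\leftrightarrow\lambda^{-1}.$$

**Proposition 3.** *The group $G=\pi_1(M_K^{(n)})$ has generators $a_j,b_j$ and relations $U'_j=U_{j+1}$, $W'_j=W_{j+1}$, for $j\in\mathbb Z/n$. Here the subscript $j$ means that the word is evaluated at $a_j,b_j$.*

*Proof.* Let $F$ be the usual Seifert surface, made of an upper and a lower disc joined by three twisted bands. Its complement retracts to a graph with a vertex in front of $F$, a vertex behind $F$, and one edge through each of the three gaps between the bands.

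Suppose a band has $2m+1$ half twists and its left and right gaps carry the edges $L,R$. The two push-offs of its core then read $L(R^{-1}L)^m$ and $R^{-1}(LR^{-1})^m$. Collapse the edge between the first two bands, and label the others so that $(L,R)$ is $(a,1)$, $(1,b^{-1})$, $(b^{-1},a)$ for the three bands. The cores $e_1,e_2,e_3$ push off to
$$a^{p+1},\ b^{q},\ (b(ab)^r)^{-1}\qquad\text{and}\qquad a^{p},\ b^{q+1},\ (a(ba)^r)^{-1}.$$
Thus the basis $e_1e_3^{-1},e_2e_3^{-1}$ of $\pi_1(F)$ pushes off to $U',W'$ and to $U,W$. The knot group is $\langle a,b,t\mid tUt^{-1}=U',\ tWt^{-1}=W'\rangle$, where the meridian $t$ crosses the upper disc and returns along the collapsed edge. Add the relation $t^n=1$, pass to the kernel of the map onto $\mathbb Z/n$, and put $a_j=t^jat^{-j}$, $b_j=t^jbt^{-j}$. $\Box$

In $G$ we also have $X'_j=X_{j+1}$, and $\lambda$ does not depend on $j$. We call $(U_j,W_j,X_j)$ the $j$-th *level*.

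We use two kinds of sign. In a left-ordered group, $g>0$, $g=0$, $g<0$ mean $g\succ1$, $g=1$, $g\prec1$. The sign *at $t$* of an increasing homeomorphism $g$ of $\mathbb R$ is the sign of $g(t)-t$. In both settings inversion reverses signs, and a product of nonnegative factors is nonnegative, and positive if one factor is.

If $a=b=0$, every element in (1)–(4) has sign $0$. Otherwise exactly one row of the following table applies.

| Case | Hypothesis | Consequences |
|---|---|---|
| S1 | $a,b\ge0$ | $U,W'\ge0$; $\ W,U'>0$; $\ X\ge0\Rightarrow X'>0$ |
| S2 | $a>0>b$ | $X,X'>0$; $\ U\le0\Rightarrow U'<0$; $\ W\le0\Rightarrow W'<0$ |
| S3 | $a,b\le0$ | $U,W'\le0$; $\ W,U'<0$; $\ X\le0\Rightarrow X'<0$ |
| S4 | $a<0<b$ | $X,X'<0$; $\ U\ge0\Rightarrow U'>0$; $\ W\ge0\Rightarrow W'>0$ |

In particular, each of $U=W=0$ and $U'=W'=0$ forces $a=b=0$. Since $U=XW$, a level with no zero sign is in one of six *states*, indexed by $\mathbb Z/6$:

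| State | 0 | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|
| Signs of $U,W,X$ | $++-$ | $+++$ | $+-+$ | $--+$ | $---$ | $-+-$ |

**Lemma 4.** *From one level to the next the state stays the same or advances by one, with two exceptions. These are the jump $1\to3$, which forces $\lambda<0$, and the jump $4\to0$, which forces $\lambda>0$.*

*Proof.* In cases S1, S2, S3, S4 both states belong to the lists $(0,1)$, $(1,2,3)$, $(3,4)$, $(4,5,0)$ respectively, and the table forbids a move backwards in the list. The sign of $\lambda$ at a jump follows from $\lambda=U'b^qa^{-p}W^{-1}$. $\Box$

*Proof of Theorem 2(a).* Suppose that $n\le 5$ and $G$ is left-orderable. None of $U_j,W_j,X_j$ is trivial. Otherwise cyclic symmetry and (3) would give, respectively, $b_j=1$, $a_j=1$ or $a_jb_j=1$ for all $j$. By (1), the torsion-free group $G$ would then be trivial. So every left order assigns a state to every level.

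The state is not constant. Indeed, (3) gives $b_0\cdots b_{n-1}=1=a_{n-1}\cdots a_0$.

- Constant state $0$ gives $b_j\ge0$ for all $j$. Hence $b_j=1$, case S1 holds, and $X_j=a_j^p\ge0$, a contradiction.
- Constant state $1$ similarly gives $a_j=1$ and $X_j=b_j^{-q-1}<0$.
- Constant state $2$ gives $a_j>0$ for all $j$.

The other three states are excluded by reversing the order.

Only one kind of jump can occur in a given order, so a full turn takes at least five moves. Hence $n=5$. Moreover, for every left order the states make exactly one turn, with one jump and no pause. The omitted state is $5$ if $\lambda>0$ and $2$ if $\lambda<0$.

Being countable and left-orderable, $G$ acts faithfully on $\mathbb R$ by increasing homeomorphisms with no global fixed point. Fix $t\in\mathbb R$. At most one element of each level fixes $t$, for otherwise all generators would. Define two left orders by using the sign at $t$ when it is nonzero, and using opposite left orders on the stabilizer of $t$. The two states that they assign to a level are equal or adjacent.

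If $\lambda$ fixed $t$, then at the jump of the first order the formula $\lambda=U'b^qa^{-p}W^{-1}$ would force $U'$ and $W$ to fix $t$. The second order would have a pause there. Thus $\lambda$ moves $t$, and both orders omit the same state. Their lists of states are therefore cyclic shifts of each other. A nontrivial shift changes some entry by at least two, so the lists coincide. Consequently no $U_j$, $W_j$ or $X_j$ fixes $t$.

As $t$ was arbitrary, these elements have constant signs on $\mathbb R$. After reflecting $\mathbb R$ if necessary, at the jump we have $U,W<0$ and $U',W'>0$ everywhere. By (3), $a<0<b$ everywhere. Then $d^{r+1}=b^{-q}W$ is everywhere negative and $c^{r+1}=a^{-p}U'$ is everywhere positive. This is impossible, since $c=ada^{-1}$. $\Box$

For part (b) we work in the group $\mathcal P$ of increasing homeomorphisms of $\mathbb R$ that are affine on some interval $[t,t+\varepsilon]$ at every point $t$. Break points may accumulate from the left. "Slope" always means right-hand slope.

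**Definition 5.**

(i) Two elements of $\mathcal P$ *agree below $T$* if their graphs have the same intersection with $(-\infty,T]^2$. The graph of $g$ leaves this quadrant at its *exit point*, and its slope there is the *exit slope*.

(ii) Applying the letters of a word to a point, from right to left, traces a path. A relator *holds below $T$* if it has a closed path with highest vertex $T$, called the *last polygon*, and all its paths that start further left are closed. A relation $g=w$ is read as the relator $g^{-1}w$.

(iii) A *step* is a list $a,b,c,d,U,W,X,U',W',X',\lambda$ of elements of $\mathcal P$. One of its exponents $p,q,r$ may be *cut*. Cutting $p$ at a fixed point $s$ of $a$ means reading $p$ as $0$ whenever a power of $a$ is applied to the left of $s$. We cut $q$ in the same way at a fixed point of $b$. We cut $r$ at a fixed point $s$ of $d$ and at the corresponding fixed point $a(s)=b^{-1}(s)$ of $c$. A step is *exact* if (1)–(4) hold on all of $\mathbb R$.

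(iv) A *partial action of height $T\ge0$* is a sequence of steps, indexed by $j\in\mathbb Z$, with a common $\lambda$ and with $(U'_j,W'_j,X'_j)=(U_{j+1},W_{j+1},X_{j+1})$, such that:

- relations (1)–(4) hold below $T$, and all cuts are at negative points;
- $\lambda$ is the identity on $(-\infty,0]$;
- step $j+n$ is the conjugate of step $j$ by a fixed $h\in\mathcal P$ that is the identity on $[0,\infty)$;
- no point of $[0,T]$ is fixed by all the $a_j,b_j$;
- at the point $0$, some $X_j$ is positive and some $X_j$ is negative.

The identities (3) and (4) still follow from (1) and (2) when an exponent is cut. Neither the cuts nor $h$ will be visible in the germs that we construct.

**Lemma 6 (Main Lemma).** *If a partial action of height $0$ exists, then $\pi_1(M_K^{(n)})$ is left-orderable.*

We first record some consequences of the definition. Paths move monotonically with their starting point. So "holds below $T$" depends only on the graphs below $T$, and is unaffected by inverting or cyclically permuting the relator. A path of such a relator that stays in $(-\infty,T]$ until its last letter is closed. In the next four statements, signs are taken at $T$.

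**(F1)** A vertex at $T$ of the last polygon is entered by a nonnegative letter and left by a nonpositive one. Hence the letters either all have sign zero or include both signs. In particular, the table S1–S4 applies at $T$.

**(F2)** A relator that holds below $T$ holds below some $T'>T$ exactly when the slopes along its last polygon have product $1$. Edges touching $T$ contribute exit slopes, and the other edges contribute slopes determined below $T$. This condition is therefore a linear equation in the logarithms of the exit slopes.

**(F3)** Say that a word has *no peak* if no positive letter is applied before a negative one. If $g=w$ holds below $T$ and $w$ has no peak, then by (F1) the $g$-edge of the last polygon touches $T$. So the graph of $g$ below $T$ is determined by the graphs below $T$ of the letters of $w$.

**(F4)** A chain of solutions that extend one another, at heights increasing to $T<\infty$, has a limit solution below $T$. To obtain it, take the closure of the union of the graphs and continue affinely.

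It is convenient to write (1) symmetrically. Put
$$(g_1,g_2,g_3)=(a,b,d^{-1}),\quad (m_1,m_2,m_3)=(p,q,r),\quad (Z_1,Z_2,Z_3)=(U,X^{-1},W^{-1}).$$
With subscripts of $g$ and $m$ taken modulo $3$, it becomes
$$R_0:\ g_3g_2g_1=1,\qquad R_i:\ Z_i=g_i^{m_i+1}g_{i-1}^{-m_{i-1}}\quad(i=1,2,3).$$

**Lemma 7.** *Let $U,W,X\in\mathcal P$ satisfy $U=XW$, and let $a,b,d\in\mathcal P$ satisfy (1) below $T$, with any cut at a point $\le T$. Then (1) has a solution on all of $\mathbb R$ that agrees with $a,b,d$ below $T$. Moreover, the equations (F2) for (1) determine the exit slopes of $a,b,d$ uniquely from those of $U,W,X$.*

*Proof.* Let $x_i$ be the logarithm of the exit slope of $g_i$. We show that the linear system given by $R_0,R_2,R_3$ is nonsingular. By (F1), after a cyclic relabelling we are in one of three cases. The homogeneous equations are as follows.

- *$g_1>0>g_2$.* Here $R_0$ gives $x_1+x_2=0$. In $R_2$ only the first letter touches $T$, so $x_1=0$ or $x_2=0$. In $R_3$ the unknown $x_3$ has positive coefficient.
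- *$g_1=0$ and $g_2<0<g_3$.* The equations are $x_1+x_2+x_3=0$, $\ x_2=m_1x_1$ and $x_3=0$.
- *All signs are zero.* The equations are $x_1+x_2+x_3=0$, $\ (m_2+1)x_2=m_1x_1$ and $(m_3+1)x_3=m_2x_2$.

In each case only the zero solution exists. So there are unique exit slopes for which $R_0,R_2,R_3$ hold below some $T'>T$.

To check $R_1$, start at a point $Q_0$ and put $Q_i=g_i(Q_{i-1})$ and $P_i=g_i^{m_i}(Q_i)$ for $i=1,2,3$. When $Q_3=Q_0$, the three orbit segments from $Q_{i-1}$ to $P_i$ form a *pinwheel*, which contains a path of each of the four relations. In all three cases $g_2\le0$ at $T$. Hence the last polygon of $R_1$ extends to a pinwheel lying in $(-\infty,T]$. Along it, $R_0,R_2,R_3$ hold as identities of right-hand germs. Since $Z_3Z_2Z_1=1$, so does $R_1$.

Thus a solution below any height can be continued. By (F4) and Zorn's lemma it can be continued to heights tending to infinity. Every point of a pinwheel other than the $P_i$ is interior to a monotone orbit segment, so the pinwheel lies between the least and the greatest $P_i$. The $P_i$ are related by the fixed homeomorphisms $Z_i$. Hence, as the top of the pinwheel tends to infinity, so do all its points. The limiting graphs are therefore graphs of homeomorphisms of $\mathbb R$. $\Box$

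**Lemma 8.** *Let two steps with the same cuts satisfy (1)–(4) below $T$, with $\lambda\ge0$ at $T$. If their entries $a,b,d,U,W,X,\lambda$ agree below $T$, then so do $c,U',W',X'$.*

*Proof.* Apply (F3) to the words (2), in the order written, with the following changes.

- If $a>0>b$, use $W'=Wa^{-1}$.
- If $a,b<0$, use $X'=W'^{-1}\lambda^{-1}U'$.
- If $a<0<b$, use successively
$$X'=a^{p+1}b^{-q},\qquad U'=\lambda Wa^pb^{-q},\qquad W'=X'^{-1}U',\qquad c^{r+1}=a^{-p}U'.$$

None of the words used has a peak.

In the last case it remains to recover $c$ from $c^{r+1}$. The two versions of $c$ agree near $-\infty$, where $c=ab$. If they agree below some $S<T$, then equality of their $(r+1)$-st powers forces equal exit slopes at height $S$, so they agree below a larger height. Hence they agree below $T$. $\Box$

*Proof of the Main Lemma.* The main task is to extend a partial action of height $T$ to a greater height. At a point of $[0,T]$, no step has $a=b=0$, since this would propagate to all steps. Call a level *upper* at such a point if $U,W\ge0$ there. By the table, both levels of a step are upper in case S1, and neither is upper in case S3. A step from an upper to a non-upper level is in case S2, and a step in the opposite direction is in case S4.

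*Both kinds of level occur at $T$.* Let $O$ be the set of points of $[0,T]$ at which the $X_j$ take both signs. It is open and contains $0$. A change from $X\le0$ to $X'>0$ requires S1, and a change from $X\ge0$ to $X'<0$ requires S3. Conversely, if S1 and S3 both occur, then so do S2 and S4, and the $X_j$ take both signs. Thus $O$ is the set where S1 and S3 both occur, which is closed. So $O=[0,T]$.

From now on signs are taken at $T$. Using the reversal and a shift of indices, assume that $\lambda\ge0$ and that level $0$ is upper.

*Going once around.* Continue $U_0$ and $W_0$ affinely beyond their exit points, with arbitrary slopes. Redefine $X_0=U_0W_0^{-1}$ and $\lambda=U_0X_0^{-1}W_0^{-1}$. By (F3), nothing changes below $T$. Apply Lemma 7, define the next level by (2), and repeat. This yields exact steps $0,\dots,n-1$, which we call a *run*. By Lemma 8, they agree with the old steps below $T$.

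For this run put $\tilde U=h^{-1}U_nh$ and $\tilde W=h^{-1}W_nh$. These agree with $U_0,W_0$ below $T$. Their commutator is $\lambda$, because $h$ and $\lambda$ have disjoint supports. We shall choose the two free slopes so that $\tilde U,\tilde W$ have the same exit slopes as $U_0,W_0$.

*Comparing two runs.* Let $\delta(g)$ be the difference of the logarithmic exit slopes of $g$ in two runs. These numbers satisfy the homogeneous equations (F2). At an upper level, put $x=\delta(UW)$ and $y=\delta(WU)$. Explicitly,
$$x=\begin{cases}\delta(U),&U>0,\\ \delta(U)+\delta(W),&U=0,\end{cases}\qquad y=\begin{cases}\delta(W),&W>0,\\ \delta(U)+\delta(W),&W=0.\end{cases}$$
Let $i<k$ be successive upper levels. We claim that every solution $\delta$ of the homogeneous equations satisfies
$$(x_k,y_k)=(x_i,y_i)\ \text{ if }k=i+1,\qquad\quad y_k=x_i\ \text{ if }k>i+1.\tag{5}$$

Suppose first that $k=i+1$. The table and (3) give $U',W>0$ for this step. If $U>0$, then $U'=Ub$ gives $\delta(U')=\delta(U)$. If $U=0$, then $b>0$ and $\delta(U')=\delta(U)+\delta(b)$, while $W=b^qd^{r+1}$ and $d=ba$ give $\delta(b)=\delta(W)$. In both cases $x_k=x_i$. The reversal gives $y_k=y_i$.

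Now let $k>i+1$. By (F1), the function $g\mapsto\operatorname{sign}(g)$ solves the homogeneous equations, and for it $x=y=1$. Subtracting a multiple of it, we may assume $x_i=0$.

Step $i$ is in case S2, with $U>0$ and $W'<0$. The relation $U=a^{p+1}d^r$ gives $\delta(a)=\delta(U)=0$, and $d=ba$ gives $\delta(b)=-\delta(a)=0$. By (F3) and (2), $\delta$ vanishes on $c,U',X'$. The last polygon of $W'=Wa^{-1}$ touches $T$ only at its starting point, so $\delta(W')=-\delta(a)=0$. Thus $\delta$ vanishes on level $i+1$.

Suppose that $\delta$ vanishes on a non-upper level. By Lemma 7 it vanishes on the entries $a,b,d$ of the following step. If the next level is also non-upper, then $\delta$ vanishes on it too, by the words in the proof of Lemma 8. For this we need only check that their $\lambda$-edges do not touch $T$.

- If $a,b<0$, the $\lambda$-edge comes after the negative letter $U'$ and before the positive letter $W'^{-1}$.
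- If $a<0<b$, then $U'<0$, since otherwise $W'=X'^{-1}U'>0$ and the level would be upper. So the path of $\lambda Wa^pb^{-q}$ ends strictly below $T$. As $\lambda\ge0$, its preceding vertex is strictly below $T$ as well.

Finally, the step entering level $k$ is in case S4, with $W'>0$. There $W'=b^{q+1}c^r$ gives $y_k=\delta(W')=\delta(b)=0$. This proves (5).

*Closing up.* Let $\xi,\zeta$ be the logarithmic exit slopes of $U_0W_0$ and $W_0U_0$. They can be prescribed freely. Define $\tilde\xi,\tilde\zeta$ in the same way from $\tilde U,\tilde W$. Let $w\ge1$ be the number of maximal blocks of non-upper levels between $0$ and $n$. At each upper level we use $\lambda=(UW)(WU)^{-1}$, in which both products are positive.

If $\lambda>0$, this relation gives $\tilde\xi=\xi$, and it gives $x=\delta(\lambda)$ at every upper level. By (5), $y_n=x_0$. Hence
$$\tilde\xi=\xi,\qquad \tilde\zeta=\xi+\text{const}.$$
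If $\lambda=0$, it gives $\tilde\xi-\tilde\zeta=\xi-\zeta$, and $x-y=\delta(\lambda)$ at every upper level. By (5), $y_n=y_0+w(x_0-y_0)$. Hence
$$\tilde\xi-\tilde\zeta=\xi-\zeta,\qquad \tilde\zeta=\zeta+w(\xi-\zeta)+\text{const}.$$

In either case some choice gives $(\tilde\xi,\tilde\zeta)=(\xi,\zeta)$. Then $\tilde U,\tilde W$ have the exit slopes of $U_0,W_0$, and by (F3) the element $\tilde U\tilde W^{-1}$ has that of $X_0$. So level $n$ agrees with the $h$-conjugate of level $0$ below some $T'>T$. Extending the run periodically by $h$ gives a partial action of height greater than $T$.

*Passing to the limit.* Let $g$ be an entry of a step, or the inverse of one, with $g(T)>T$. Continue $g$ beyond its exit point with slope $1$. We can extend the partial action to height $g(T)$ without changing $g$ again.

Indeed, at a current height $S$ apply the extension just constructed. Then conjugate by the map that is the identity on $(-\infty,S]$ and is affine on $[S,\infty)$, with slope chosen to restore the exit slope $1$ of $g$. This map commutes with $h$. Use (F4) at limit heights. No common fixed point appears, since $g$ moves every point of $[T,g(T)]$. Zorn's lemma gives the asserted extension.

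Treat the finitely many entries of steps $0,\dots,n-1$ and their inverses in turn, each infinitely often, skipping $g$ when $g(T)\le T$. The heights $T_k$ increase to some $T_\infty\in(0,\infty]$. This limit is not attained, because no $T_k$ is a common fixed point. The domain and range of each limiting graph contain every $T_k$, so the entries become homeomorphisms of $(-\infty,T_\infty)$.

Their germs at $T_\infty$ are unaffected by the cuts and by $h$, so they satisfy the relations of Proposition 3. They are not all trivial, again because no $T_k$ is a common fixed point. The group of germs of increasing homeomorphisms at an end of an interval is left-orderable (an argument of Navas, see [Ma]). We have thus found a nontrivial homomorphism from $G$ to a left-orderable group.

A genus one knot is prime, so $M_K^{(n)}$ is irreducible [Pl]. By [BRW, Theorem 1.1], the group of a compact, orientable, irreducible 3-manifold is left-orderable whenever it has such a homomorphism. $\Box$

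It remains to construct a partial action of height $0$. Let $\tau^s$ be translation by $s$, with $\tau=\tau^1$. Let $C$ consist of $0$ and the numbers $\frac1{m+1},\frac m{m+1}$ for the nonzero $m\in\{p,q,r\}$. Choose $H\in(\frac23,1)$ and $\mu\ge4^{p+q+r+1}$ with $H-H/\mu>\max C$.

Call a commuting pair $(u,v)$ in $\mathcal P$ *standard* if $v$ has no fixed point and $u$ has exactly two fixed points in each half-open fundamental interval of $v$, with slopes $\mu$ and $1/\mu$. The pairs $(u^{\pm1},v^{\pm1}u^m)$ are then standard too.

There is a piecewise linear $Y$ such that $(Y\tau^{-s},\tau)$ is standard for all $s\in C$. To define it, take $0<\varepsilon<(1-H)/\mu$ and put $Y(t)=\mu t$ on $[-\varepsilon,H/\mu]$. On $[H/\mu,1-\varepsilon]$ let $Y$ rise from $H$ to $1-\mu\varepsilon$ with slopes in $(0,1)$, the slope being $1/\mu$ near each point where $Y(t)-t\in C$. Extend $Y$ so that it commutes with $\tau$. By inversion and conjugation, the pairs $(Y^{-1}\tau^{s},\tau)$ with $s\in C$ are also standard.

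Describe a level by $(Z_1,Z_2,Z_3)=(U,X^{-1},W^{-1})$, and consider six *types*:

| Type | 0 | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|
| $Z_1,Z_2,Z_3$ | $+\circ-$ | $+-\circ$ | $\circ-+$ | $-\circ+$ | $-+\circ$ | $\circ+-$ |

An entry marked $+$ or $-$ has that sign everywhere. The entry marked $\circ$ forms a standard pair with the entry marked $+$. Off a discrete set, a level of type $k$ is in state $k$ or $k+1$, and both states occur arbitrarily far to the right.

**Lemma 9.**

*(i) Two levels of the same type are conjugate in $\mathcal P$. The conjugacy may be chosen to match any two given points at which their states are equal.*

*(ii) For every $k\in\mathbb Z/6$ there is an exact step with $\lambda=1$ from a level of type $k$ to a level of type $k+1$.*

*(iii) If $(p,q,r)\ne(0,0,0)$, then for some $k$ there is such a step from type $k$ to type $k$.*

*Proof.* (i) Let $(u,v)$ be standard. Each component of $\mathbb R\setminus\operatorname{Fix}(u)$ has a coordinate in $(0,\infty)$ in which $u$ is multiplication by $\mu^{\pm1}$. Take it to be affine near the left endpoint, and extend it by means of $u$. Use these coordinates to match two consecutive components for the two pairs, and extend the matching by means of $v$. The resulting conjugacy lies in $\mathcal P$. Rescaling a coordinate matches the given points.

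(ii) By (3), the outgoing level of a step is
$$(Z_1g_2,\ g_2^{-1}Z_2g_1^{-1},\ g_1Z_3).$$
Conjugation by $g_2$ turns it into $(g_2Z_1,\ Z_2g_3,\ g_3^{-1}Z_3g_2^{-1})$, which is the same formula with indices shifted cyclically. Since the exponents are arbitrary, it is therefore enough to treat $k=0$ and $k=3$.

For $k=0$, we first solve the problem with $q$ replaced by $0$. Put
$$W=\tau,\qquad X=Y,\qquad U=Y\tau,\qquad d=\tau^{1/(r+1)},\qquad \beta=Y\tau^{-r/(r+1)}.$$
Then (1) reduces to $a^{p+1}=\beta\tau$ and $b=da^{-1}$. By (i), some $\varphi\in\mathcal P$ conjugates $(Y,\tau)$ to $(\beta,\beta\tau)$. Take $a=\varphi\tau^{1/(p+1)}\varphi^{-1}$. Then
$$X'=\varphi\tau\varphi^{-1},\qquad W'=\beta^{-1}a^p=\varphi\,Y^{-1}\tau^{p/(p+1)}\varphi^{-1},$$
so the outgoing level has type $1$. Furthermore, $b=X^{-1}a^p$ is positive where $X$ is negative, and $b=d^{-r}W'$ is negative where $W'$ is negative. So $b$ has a fixed point $s$.

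Now restore the true value of $q$, cut at $s$. Relations (1) still hold below $s$, so Lemma 7 gives an exact step with the same incoming level. Its outgoing level is commutative, because $\lambda=1$, and it is unchanged near $-\infty$.

The new $X'$ has no fixed point. Otherwise fixed points of $W'$ would accumulate at the least one. The whole outgoing level would fix that point, and hence so would $a$, $b$ and $W=\tau$. Commutativity now shows that $(W',X')$ is standard on all of $\mathbb R$.

For $k=3$, replace $Y$ and $\tau$ by their inverses throughout. This reverses the signs in the argument.

(iii) By cyclic symmetry assume $r\ge1$. Again begin with $q$ replaced by $0$. Put $W=\tau$, $d=\tau^{1/(r+1)}$, $X=Yd^{-1}$ and $U=XW$, so that we need $a^{p+1}=Y$ and $b=da^{-1}$. In the coordinates of (i) for $Y$, let $a$ be multiplication by $\mu^{\pm1/(p+1)}$. Then $(X',W')=(Y,\tau a^{-1})$ is standard, and both levels have type $0$.

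The coordinate to the right of $0$ is linear on $[0,H]$. So
$$b(0)>0,\qquad b(H)\le H/4+1/2<H.$$
Thus $b$ has a fixed point. Restore $q$ as in (ii), with the roles of $X'$ and $W'$ exchanged. $\Box$

*Proof of Theorem 2(b).* For the trefoil with $n\ge7$, the assertion is known [GL]. In every other case Lemma 9 provides $n$ exact steps whose types go once around $\mathbb Z/6$. Six of them advance the type and $n-6$ preserve it.

In each step choose a base point to the right of its cuts, at which both levels have a state. For a step from type $k$ to type $k+1$, choose it so that the incoming state is $k$. For a step from type $k$ to type $k$, choose it so that the outgoing state is $k$. Since $\lambda=1$, Lemma 4 shows that at the base point the state of each level equals its type.

By Lemma 9(i), we can conjugate the steps successively so that all base points become $0$ and consecutive levels coincide. The final level is then the conjugate of the initial one by some $h_1\in\mathcal P$ with $h_1(0)=0$. Let $h$ equal $h_1$ on $(-\infty,0]$ and the identity on $[0,\infty)$. Replace the final level by the $h$-conjugate of the initial one, which changes nothing below $0$, and extend periodically by $h$.

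All six states occur at $0$, so we have a partial action of height $0$. The Main Lemma completes the proof. $\Box$

Taking $r=0$ gives the sharp form of [DPT, Theorem 2(d)] and the full answer to [DPT, Problem 8(i)].

**Corollary 10.** *For odd positive $n_1,n_3$, the group of the $n$-fold cyclic branched cover along $L_{[n_1,1,n_3]}$ is left-orderable exactly when $n\ge6$. In particular, $\pi_1(M_{5_2}^{(n)})$ is left-orderable for $n=6,7,8$.*

Our arguments are specific to genus one, and they concern orderability only. The following questions are not settled here.

**Problem 11.**

(i) Do all the manifolds in Theorem 2(b) carry co-orientable taut foliations, as the L-space conjecture predicts?

(ii) Can partial actions decide the two families of covers of double twist knots left open by Turner [Tu], namely $M^{(4)}_{J(2k+1,4)}$ and $M^{(3)}_{J(2k+1,6)}$?

(iii) If some cyclic branched cover of a 2-bridge knot has left-orderable group, is the same true for every $n\ge6$?
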